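\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{ht}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkM}{\mathfrak M}
\newcommand{\fkN}{\mathfrak N}
\newcommand{\K}{\mathrm K}
\newcommand{\rmH}{\mathrm H}
\newcommand{\F}{\mathbb F}
\newcommand{\calR}{\mathcal R}
\newcommand{\ev}{\mathrm{even}}
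\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title[Almost Gorenstein almost complete intersections]{The almost complete intersections which are almost Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure theorem is proved for the almost complete intersections which are almost Gorenstein local rings, in all dimensions, codimensions and characteristics. They have even codimension and Cohen--Macaulay type two, and are defined by the entries of the product of an alternating matrix and a vector of regular parameters. This was known in codimension two and for numerical semigroup rings. The proof rests on a sharpened form of Kunz's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine which almost complete intersections are almost Gorenstein rings. Almost Gorenstein rings were introduced in 1997 by V. Barucci and R. Fr\"oberg \cite{BF} for analytically unramified local rings of dimension one. S. Goto, N. Matsuoka and T. T. Phuong \cite{GMP} removed the first of these restrictions in 2013, and S. Goto, R. Takahashi and N. Taniguchi \cite{GTT} removed the second in 2015. The definitions of \cite{GTT} are as follows.

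\begin{defn}\label{local}
A Cohen--Macaulay local ring $(R,\m)$ with canonical module $\K_R$ is {\it an almost Gorenstein local ring} if there is an exact sequence
$$
(E)\qquad 0\to R\overset{\varphi}{\longrightarrow}\K_R\to C\to 0
$$
of $R$-modules with $\mu_R(C)=\mathrm e^0_\m(C)$.
\end{defn}

\begin{defn}\label{graded}
Let $R=\bigoplus_{i\ge0}R_i$ be a Cohen--Macaulay graded ring over a local ring $R_0$, with graded maximal ideal $\fkM$ and graded canonical module $\K_R$. It is {\it an almost Gorenstein graded ring} if there is an exact sequence $0\to R\to\K_R(-\mathrm a(R))\to C\to0$ of graded $R$-modules with $\mu_R(C)=\mathrm e^0_\fkM(C)$. Here $\K_R(-\mathrm a(R))$ is the shift of $\K_R$ which has initial degree zero.
\end{defn}

Thus the cokernel $C$ is required to be zero or an Ulrich module. Now let $(S,\n)$ be a regular local ring and $I\subseteq\n^2$ an ideal of height $c$. The ring $R=S/I$ is {\it an almost complete intersection} of codimension $c$ if $\mu_S(I)=c+1$. E. Kunz \cite{K} proved in 1974 that such a ring is never Gorenstein, that is, $C=(0)$ cannot occur. This leads to the following.

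\begin{ques}\label{question}
Which almost complete intersections are almost Gorenstein?
\end{ques}

To the best of our knowledge, the answer has been available in two cases. In \cite[Section 7]{GTT} the almost Gorenstein property is expressed through the last matrix of a minimal free resolution. This settles the case $c=2$, where the Hilbert--Burch theorem supplies the matrix. Recently K. Eto, N. Matsuoka, A. Moscariello, T. Numata, A. Sammartano and K.-i. Watanabe \cite{EMMNSW} settled the case of numerical semigroup rings. They showed that the embedding dimension is odd and the type is two, found the defining binomials, and observed that these generate an almost complete intersection of the kind introduced by C. Huneke and B. Ulrich \cite{HU} (see also \cite{Ku}). Their proof works with factorizations in the semigroup. We show that the same structure occurs in every local ring, and so answer Question \ref{question} completely.

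Our argument has points in common with the work of Goto, Matsuoka, Taniguchi and Yoshida \cite{GMTY} on Rees algebras of parameters. They read the canonical module off an explicit complex over the ambient ring, send $1$ to a generator, and examine the cokernel. In \cite[Proposition 2.6]{GMTY} they cut an Ulrich cokernel down to a vector space, and deduce regularity from its finite free resolution. For an arbitrary almost complete intersection no explicit resolution is at hand. As a substitute we use a two-periodic complex of free modules whose homology is exactly $C$, and compare it with the resolution of the residue field.

The results are arranged as follows. In Section 2 the cokernel is arbitrary. If $I=(f_1,\dots,f_n)$ with $n=c+1$, then $\K_R$ is the first Koszul homology of $f_1,\dots,f_n$. Hence $\varphi(1)$ is the class of a relation $\sum a_if_i=0$. We prove the following, of which Kunz's theorem is the case $C=(0)$.

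\begin{thm}[Theorem \ref{kunz}]
Let $R=S/I$ be a Cohen--Macaulay almost complete intersection and let $\varphi:R\to\K_R$ be any injective homomorphism. Then $f_1,\dots,f_n,a_1,\dots,a_n$ lie in $\fkc=(0):_S\Coker\varphi$, and $n$ of them form a part of a minimal system of generators of $\fkc$.
\end{thm}

In Section 3 the cokernel is an Ulrich module, and we obtain the main result.

\begin{thm}[Theorem \ref{main}]
Let $(S,\n)$ be a regular local ring and $I\subseteq\n^2$ an ideal of height $c$ with $\mu_S(I)=c+1$. The following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $R=S/I$ is an almost Gorenstein local ring.
\item $c$ is even and $I$ is generated by the entries of $Xy$, where $y={}^t(y_1,\dots,y_{c+1})$ is a part of a regular system of parameters of $S$ and $X$ is an alternating matrix of size $c+1$ with entries in $\n$.
\end{enumerate}
In this case $\mathrm r(R)=2$.
\end{thm}

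Section 4 treats graded rings. It gives the standard graded form of the theorem, and extends the case of three parameters in \cite{GMTY}, over a regular base, to all Gorenstein ideals of height three and of linear type.

Throughout, $\mu(M)$, $\ell(M)$ and $\mathrm e^0_\m(M)$ denote the minimal number of generators, the length and the multiplicity of a module $M$, and $\mathrm r(R)$ denotes the Cohen--Macaulay type. Sequences of elements are regarded as column vectors. An alternating matrix is a skew-symmetric matrix with zero diagonal. Residue fields are arbitrary.

\section{The case where the cokernel is arbitrary}

We first set up the complex. Let $S$ be a commutative ring, and let $f=(f_i)$ and $a=(a_i)$ be elements of $S^n$ with $\sum_{i=1}^na_if_i=0$. Let $\Lambda=\bigoplus_p\Lambda^p$ be the exterior algebra of a free module with basis $e_1,\dots,e_n$. We write $\lambda_i$ for left multiplication by $e_i$, and $\iota_i$ for contraction with the $i$-th element of the dual basis. For $u,v\in S^n$ we set
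$$
h(u,v)=\sum_iu_i\lambda_i+\sum_iv_i\iota_i .
$$
The usual relations between the $\lambda_i$ and the $\iota_i$ give
\begin{equation}\label{clifford}
\begin{gathered}
h(u,v)^2=\sum_iu_iv_i,\\
h(u,v)h(u',v')+h(u',v')h(u,v)=\sum_i(u_iv_i'+u_i'v_i).
\end{gathered}
\end{equation}
Hence $D=h(a,f)$ has square zero and interchanges $\Lambda^\ev$ and $\Lambda^\od$. We denote the $\mathbb Z/2$-graded complex $(\Lambda,D)$ by $\F(f,a)$. Notice that $D=\partial+\lambda$, where $\partial=h(0,f)$ is the differential of the Koszul complex of $f$ and $\lambda=h(a,0)$.

This complex is not new. It is the Clifford module construction of matrix factorizations (cf. \cite{BEH}), applied to the element $0$. It is also the periodic part of the complex obtained by Tate's process \cite{T} of killing the cycle $a=\sum a_ie_i$.

Let $Z_p$, $B_p$ and $\rmH_p(f)$ be the cycles, boundaries and homology of $(\Lambda,\partial)$.

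\begin{lem}\label{homology}
Suppose that $\rmH_p(f)=(0)$ for all $p\ge2$. Let $\varphi:S/(f)\to\rmH_1(f)$ be the map which sends $1$ to the class of $a$. Then
$$
\rmH_\ev(\F(f,a))\cong\Ker\varphi,\qquad \rmH_\od(\F(f,a))\cong\Coker\varphi .
$$
\end{lem}

\begin{proof}
The submodule $G=B_1\oplus\Lambda^2\oplus\dots\oplus\Lambda^n$ is stable under $D$. Let $z\in G$ be a nonzero $D$-cycle, with lowest component $z_p\in\Lambda^p$. Then $\partial z_p=0$, so that $z_p=\partial w$ for some $w\in\Lambda^{p+1}$. The cycle $z-Dw$ has components only in degrees greater than $p$. Repeating this, we see that $(G,D)$ is exact.

Hence $\F(f,a)$ has the same homology as $\Lambda/G=S\oplus\Lambda^1/B_1$. There the differential sends $s\in S$ to the class of $sa$, and the class of $z\in\Lambda^1$ to $\partial z$. The assertion follows.
\end{proof}

\begin{lem}\label{conjugate}
Suppose that $a_1,\dots,a_n$ is a regular sequence and that $f=Xa$ for an alternating matrix $X=(x_{ij})$. Then the homology of $\F(f,a)$ is isomorphic to $S/(a)$, and is concentrated in the parity of $n$.
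\end{lem}

\begin{proof}
For $i<j$ we set $g_{ij}=1+x_{ij}\iota_i\iota_j$. This is an automorphism of $\Lambda$ which preserves parity and commutes with every $\iota_l$. Since $\iota_i\iota_j\lambda-\lambda\iota_i\iota_j=a_j\iota_i-a_i\iota_j$ and $(a_j\iota_i-a_i\iota_j)\iota_i\iota_j=0$, we get
$$
g_{ij}\lambda g_{ij}^{-1}=\lambda+x_{ij}(a_j\iota_i-a_i\iota_j).
$$
Therefore $g=\prod_{i<j}g_{ij}$ satisfies $g\lambda g^{-1}=\lambda+\sum_i\bigl(\sum_jx_{ij}a_j\bigr)\iota_i=D$. Thus $\F(f,a)\cong(\Lambda,\lambda)$. The latter is the Koszul cochain complex of $a$, whose only homology is $S/(a)$ in degree $n$.
\end{proof}

From now on $(S,\n)$ is a regular local ring with residue field $k$. The next result is the key to the paper. Filtrations of differential modules of the sort used in its proof are familiar from \cite{ABI}.

\begin{prop}\label{nilpotent}
Let $(F,D)$ be a $\mathbb Z/2$-graded complex of finitely generated free $S$-modules with $DF\subseteq\n F$. Suppose that its homology is concentrated in one parity $\varepsilon$ and is annihilated by an ideal $\fkc$. Let $h$ be an odd endomorphism of the module $F$ such that
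$$
Dh+hD=s\cdot\mathrm{id}_F\quad\text{with } s\in\n\fkc .
$$
Then the endomorphism $\overline h$ of $F/\n F$ induced by $h$ is nilpotent.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_m$ be a regular system of parameters, and let $(P,\partial_x)$ be its Koszul complex, which resolves $k$. Write $s=\sum c_jx_j$ with $c_j\in\fkc$. Let $\sigma$ be left multiplication by $(c_1,\dots,c_m)\in P_1$. Then $\partial_x\sigma+\sigma\partial_x=s$ and $\sigma P\subseteq\fkc P$.

We set $T_p=P_p\otimes_SF$ and $T=\bigoplus_pT_p$, and give $T$ the total parity. We let $\partial_x$ and $\sigma$ act on the first factor. We let $D$ and $h$ act on $T_p$ as $(-1)^p\otimes D$ and $(-1)^p\otimes h$. Each of the first two operators then anticommutes with each of the last two. Hence
$$
\delta=\partial_x+D\quad\text{and}\quad\theta=h-\sigma
$$
satisfy $\delta^2=0$ and $\delta\theta+\theta\delta=s-s=0$.

For $z=\sum z_p\in T$ with $z_p\in T_p$, let $\overline z\in F/\n F$ be the class of $z_0\in T_0=F$. Then $\overline{\delta z}=0$ and $\overline{\theta z}=\overline h(\overline z)$. We define graded subspaces of $F/\n F$ by
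$$
\Phi_p=\{\overline z\mid z\in T_0\oplus\dots\oplus T_p,\ \delta z=0\},\qquad\Phi_{-1}=(0).
$$

\begin{claim*}
The following assertions hold.
\begin{enumerate}[$(1)$]
\item $\Phi_m=F/\n F$.
\item A homogeneous element of $\Phi_p$ whose parity is not $p+\varepsilon$ lies in $\Phi_{p-1}$.
\item $\overline h(\Phi_p)\subseteq\Phi_p$.
\end{enumerate}
\end{claim*}

\begin{proof}[Proof of Claim]
(1) Let $z_0\in F$. Since $Dz_0\in\n F$, there is $z_1\in T_1$ with $\partial_xz_1=-Dz_0$. Suppose that $p\ge1$ and $\partial_xz_p=-Dz_{p-1}$. Then $\partial_xDz_p=0$, so the exactness of $(T,\partial_x)$ in positive degrees gives $z_{p+1}\in T_{p+1}$ with $\partial_xz_{p+1}=-Dz_p$. As $T_{m+1}=(0)$, the sum $z_0+\dots+z_m$ is a $\delta$-cycle.

For the remaining assertions let $z=z_0+\dots+z_p$ be a $\delta$-cycle. Then $Dz_p=0$. If $z_p=Dw$ with $w\in T_p$, then $z-\delta w$ is a cycle in $T_0\oplus\dots\oplus T_{p-1}$ with the same class as $z$. Thus
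$$
(*)\qquad z_p\in DT_p\ \Longrightarrow\ \overline z\in\Phi_{p-1}.
$$

(2) We may take $z$ homogeneous, of parity different from $p+\varepsilon$. The coordinates of $z_p$ with respect to a basis of $P_p$ are then cycles of $F$ of parity different from $\varepsilon$. They are boundaries, and $(*)$ applies.

(3) The element $\theta z$ is a $\delta$-cycle in $T_0\oplus\dots\oplus T_{p+1}$, and its component in $T_{p+1}$ is $-\sigma z_p$. The coordinates of this component are linear combinations of cycles of $F$ with coefficients in $\fkc$. They are therefore boundaries, and $(*)$ gives $\overline h(\overline z)=\overline{\theta z}\in\Phi_p$.
\end{proof}

Let $v\in\Phi_p$ be homogeneous. If its parity is not $p+\varepsilon$, then $v\in\Phi_{p-1}$ by (2), and $\overline h(v)\in\Phi_{p-1}$ by (3). If its parity is $p+\varepsilon$, then $\overline h(v)$ lies in $\Phi_p$ by (3) and has the other parity, so that $\overline h(v)\in\Phi_{p-1}$ by (2). Hence $\overline h(\Phi_p)\subseteq\Phi_{p-1}$ for all $p\ge0$, and $\overline h^{\,m+1}=0$ by (1).
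\end{proof}

\begin{cor}\label{rank}
Let $f_1,\dots,f_n,a_1,\dots,a_n\in\n$ satisfy $\sum a_if_i=0$. Suppose that the homology of $\F(f,a)$ is concentrated in one parity, and let $\fkc$ be its annihilator. Then all $f_i$ and $a_i$ lie in $\fkc$, and their classes span a subspace of $\fkc/\n\fkc$ of dimension at least $n$.
\end{cor}

\begin{proof}
By \eqref{clifford}, $h(u,v)$ is a null-homotopy for multiplication by $s(u,v)=\sum(u_if_i+v_ia_i)$. Hence $s(u,v)\in\fkc$ for all $u,v\in S^n$, and $s$ induces a linear map $k^n\oplus k^n\to\fkc/\n\fkc$. Let $W$ be its kernel.

If the class of $(u,v)$ lies in $W$, then $h(u,v)$ is nilpotent modulo $\n$ by Proposition \ref{nilpotent}. Since $h(u,v)^2=\sum u_iv_i$, we get $\sum u_iv_i\in\n$. Thus the quadratic form $\sum u_iv_i$ vanishes on $W$, and so does its polar bilinear form. The latter is nondegenerate on $k^n\oplus k^n$ in every characteristic. Therefore $\dim_kW\le n$.
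\end{proof}

We now return to almost complete intersections.

\begin{setting}\label{setting}
Let $I\subseteq\n^2$ be an ideal of height $c$, minimally generated by $f_1,\dots,f_n$ with $n=c+1$. Assume that $R=S/I$ is Cohen--Macaulay, and set $d=\dim R$. By \cite[Theorems 1.6.16 and 3.3.7]{BH} we have $\rmH_p(f)=(0)$ for $p\ge2$, and
$$
\rmH_1(f)\cong\Ext^c_S(R,S)\cong\K_R .
$$
We identify these modules. Let $\varphi:R\to\K_R$ be an injective homomorphism with cokernel $C$, and choose a cycle $a=\sum a_ie_i$ which represents $\varphi(1)$.
\end{setting}

All $a_i$ lie in $\n$, because the $f_i$ generate $I$ minimally. By Lemma \ref{homology},
\begin{equation}\label{HF}
\rmH_\ev(\F(f,a))=(0),\qquad\rmH_\od(\F(f,a))\cong C .
\end{equation}
Corollary \ref{rank} therefore gives the following.

\begin{thm}\label{kunz}
In Setting \ref{setting}, the elements $f_1,\dots,f_n,a_1,\dots,a_n$ lie in $\fkc=(0):_SC$, and $n$ of them form a part of a minimal system of generators of $\fkc$. In particular $C\ne(0)$, so that $R$ is not a Gorenstein ring.
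\end{thm}

Indeed, if $C=(0)$, then $\n\fkc=\n$ contains all of these elements.

\begin{rem}
The parity hypothesis cannot be dropped from Corollary \ref{rank}. Let $S=k[[x,y]]$, $f=(x^2,xy)$ and $a=(y^2,-xy)$. Then $\rmH_1(f)\cong S/(x)$, and the map of Lemma \ref{homology} is multiplication by $y$. Hence $\F(f,a)$ has homology $k$ in each parity. Thus $\fkc=\n$, although all $f_i$ and $a_i$ lie in $\n^2$.
\end{rem}

\section{The case where the cokernel is an Ulrich module}

In this section $(S,\n)$ is again a regular local ring with residue field $k$. We begin with the sufficiency of the condition. The perfection of these ideals is due to Huneke and Ulrich \cite{HU}; we include a proof, since it comes with the description of the cokernel.

\begin{prop}\label{sufficient}
Let $n\ge3$ be odd. Let $y_1,\dots,y_n$ be a part of a regular system of parameters of $S$, and let $X$ be an $n\times n$ alternating matrix with entries in $\n$. Let $I$ be the ideal generated by the entries of $f=Xy$, and suppose that $\height I=n-1$. Then $R=S/I$ is Cohen--Macaulay, and there is an exact sequence
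$$
0\to R\to\K_R\to S/(y)\to0
$$
in which $1$ is sent to the class of the relation $\sum y_if_i=0$. Moreover $R$ is an almost Gorenstein local ring, $\mathrm r(R)=2$, and $\mu_S(I)=n$.
\end{prop}

\begin{proof}
We have $\rmH_p(f)=(0)$ for $p\ge2$, since $\height I=n-1$. Lemmas \ref{homology} and \ref{conjugate} give an exact sequence
$$
0\to R\to\rmH_1(f)\to S/(y)\to0 .
$$
Let $q=\pd_SR$, so that $q\ge n-1\ge2$. The Koszul complex shows that $\pd_SB_1\le n-2$, while $\pd_SZ_1=q-2$. Hence $\pd_S\rmH_1(f)\le\max\{q-2,\,n-1\}$. As $\pd_SS/(y)=n$, the sequence above gives $q\le\max\{q-2,\,n-1\}$. Thus $q=n-1$, so that $R$ is Cohen--Macaulay and $\rmH_1(f)\cong\K_R$.

The cokernel $S/(y)$ is cyclic of multiplicity one. Hence $R$ is almost Gorenstein and $\mathrm r(R)\le2$. If $R$ were Gorenstein, we would have $(y)=I+(b)$ for a single element $b$. This is impossible, because $I\subseteq\n^2$ and $n\ge3$. Therefore $\mathrm r(R)=2$. In particular $R$ is not a complete intersection, and $\mu_S(I)=n$.
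\end{proof}

For the necessity we cut the cokernel down to a vector space, as in \cite[Proposition 2.6]{GMTY}.

\begin{prop}\label{heart}
In Setting \ref{setting}, suppose that $\mu_R(C)=\mathrm e^0_\m(C)$, where $\m=\n/I$. Then $a_1,\dots,a_n$ form a part of a regular system of parameters of $S$.
\end{prop}

\begin{proof}
We must show that the $a_i$ are linearly independent modulo $\n^2$. Neither this assertion nor the hypotheses are affected by passing to $S[Z]_{\n S[Z]}$, where $Z$ is an indeterminate. So we may assume that $k$ is infinite.

By Theorem \ref{kunz}, $C\ne(0)$. At a minimal prime of $R$ the modules $R$ and $\K_R$ have the same length, so that $\dim C\le d-1$. By the depth lemma, $C$ is Cohen--Macaulay of dimension $d-1$. Choose $x=x_1,\dots,x_{d-1}$ in $\n$ which generate a reduction of the maximal ideal of $S/[(0):_SC]$. Then $x$ is a $C$-regular sequence and $\ell(C/(x)C)=\mathrm e^0_\m(C)=\mu_R(C)$. Hence
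$$
\n C=(x)C .
$$
The $x_j$ are linearly independent modulo $\n^2$. Otherwise $\n C=(x')C+\n^2C$ for a sequence $x'$ of $d-2$ elements. Nakayama's lemma would then give $\n C=(x')C$, which contradicts $\dim C=d-1$. Thus $S'=S/(x)$ is a regular local ring. Let $\n'$ be its maximal ideal.

We now factor out $x_1,\dots,x_{d-1}$ from $\F(f,a)$, one at a time. Since $x$ is regular on $S$ and on $C$, the long exact homology sequences and \eqref{HF} show that $\F(f,a)\otimes_SS'$ has even homology $(0)$ and odd homology $C/(x)C$. The latter is a nonzero vector space over $k$, so its annihilator in $S'$ is $\n'$.

By Corollary \ref{rank} applied over $S'$, the classes of the $f_i$ and the $a_i$ span a subspace of $\n'/\n'^2$ of dimension at least $n$. The classes of the $f_i$ are zero, because $I\subseteq\n^2$. Hence $a_1,\dots,a_n$ are linearly independent in $\n'/\n'^2$, and therefore in $\n/\n^2$.
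\end{proof}

We can now answer Question \ref{question}.

\begin{thm}\label{main}
Let $I\subseteq\n^2$ be an ideal of height $c$ with $\mu_S(I)=c+1$. The following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $R=S/I$ is an almost Gorenstein local ring.
\item $c$ is even and $I$ is generated by the entries of $Xy$, where $y={}^t(y_1,\dots,y_{c+1})$ is a part of a regular system of parameters of $S$ and $X$ is an alternating matrix of size $c+1$ with entries in $\n$.
\end{enumerate}
In this case $\mathrm r(R)=2$. Moreover, in every sequence $(E)$ as in Definition \ref{local}, the cokernel is isomorphic to a regular factor ring of $R$.
\end{thm}

\begin{proof}
Notice that $c\ge1$, since $I\ne(0)$. We set $n=c+1$.

$(2)\Rightarrow(1)$ This is Proposition \ref{sufficient}, which also gives $\mathrm r(R)=2$.

$(1)\Rightarrow(2)$ Take a sequence $(E)$ as in Definition \ref{local}, and use the notation of Setting \ref{setting}. By Proposition \ref{heart}, $a_1,\dots,a_n$ form a part of a regular system of parameters. The relation $\sum f_ia_i=0$ is therefore a boundary in the Koszul complex of $a$. This means that $f=Xa$ for an alternating matrix $X=(x_{ij})$. Since $\sum_jx_{ij}a_j=f_i\in\n^2$ and the $a_j$ are independent modulo $\n^2$, all $x_{ij}$ lie in $\n$.

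By Lemma \ref{conjugate}, the homology of $\F(f,a)$ is $S/(a)$, in the parity of $n$. Comparing this with \eqref{HF}, we find that $n$ is odd and $C\cong S/(a)$. This proves (2), with $y=a$, and the last assertion.
\end{proof}

The sequence $(E)$ passes to the completion. Hence we have the following.

\begin{cor}\label{parity}
Let $(R,\m)$ be an almost Gorenstein local ring whose completion is an almost complete intersection. Then $\mu_R(\m)-\dim R$ is even and $\mathrm r(R)=2$.
\end{cor}

\begin{rem}
For numerical semigroup rings, Theorem \ref{main} gives a new proof of three results of \cite{EMMNSW}: the embedding dimension is odd, the type is two, and the ideal has the Huneke--Ulrich form. It does not give the explicit binomials found there.
\end{rem}

\begin{rem}
Suppose that $S$ is only assumed to be a Gorenstein local ring, that $\pd_SS/I<\infty$, and that $S/I$ is almost Gorenstein but not Gorenstein. Then $S$ is regular by \cite[Proposition 2.6]{GMTY}. So no further examples arise from perfect ideals in Gorenstein rings.
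\end{rem}

\section{The case where the rings are graded}

An almost Gorenstein graded ring is an almost Gorenstein local ring at its graded maximal ideal, but the converse fails in general \cite{GMTY, GTT}. In the graded case $\varphi(1)$ has to lie in the initial degree of $\rmH_1(f)$. Proposition \ref{heart} shows exactly what this requires.

\begin{thm}\label{standard}
Let $S$ be a standard graded polynomial ring over a field, with graded maximal ideal $\fkN$. Let $I\subseteq\fkN^2$ be a graded ideal of height $c$ with $\mu_S(I)=c+1$. The following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $R=S/I$ is an almost Gorenstein graded ring.
\item $c$ is even and $I$ is generated by the entries of $Xy$, where $y$ consists of $c+1$ independent linear forms and $X$ is an alternating matrix of forms of a common degree $m-1\ge1$.
\end{enumerate}
In this case the multiplicity of $R$ is $\dfrac{m^{c+1}+1}{m+1}$.
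\end{thm}

\begin{proof}
We set $n=c+1$. For homogeneous generators $f_i$ of $I$ we grade the Koszul complex by $\deg e_i=\deg f_i$. When $R$ is Cohen--Macaulay, $\rmH_1(f)$ is a shift of $\K_R$.

$(1)\Rightarrow(2)$ Choose homogeneous minimal generators $f_i$ and a homogeneous cycle $a$ which represents $\varphi(1)$. By Proposition \ref{heart} applied to $S_\fkN$, the $a_i$ are independent linear forms. As $a$ is homogeneous, the $f_i$ have a common degree $m$. Hence $f=Xa$ for an alternating matrix $X$ of forms of degree $m-1$. By Theorem \ref{main}, $c$ is even.

$(2)\Rightarrow(1)$ By Proposition \ref{sufficient}, $R$ is Cohen--Macaulay, and the cycle $y$ gives a graded exact sequence
$$
0\to R(-m-1)\to\rmH_1(f)\to[S/(y)](-j)\to0
$$
for some $j$. The entries $f_i$ of $Xy$ are linearly independent forms of degree $m$, so $\rmH_1(f)$ has initial degree $m+1$. This proves (1).

Let $H(t)$ be the Hilbert series of $R$ and $d=\dim R$, so that $\dim S=n+d-1$. The Euler characteristic of the Koszul complex and the sequence above give
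$$
(1-t^{m+1})H(t)=\frac{(1+t+\dots+t^{m-1})^n+t^j}{(1-t)^{d-1}} .
$$
Multiplying by $(1-t)^{d-1}$ and letting $t\to1$, we obtain the multiplicity.
\end{proof}

Next we consider Rees algebras. For ideals generated by three parameters, the following is contained in \cite[Theorems 2.7 and 2.8]{GMTY}.

\begin{thm}\label{rees}
Let $(A,\m)$ be a regular local ring, and let $J$ be an ideal of height three such that $A/J$ is Gorenstein. Assume that $J$ is of linear type. Let $\calR=A[Jt]$ and $\fkM=\m\calR+\calR_+$. Then $\calR_\fkM$ is an almost Gorenstein local ring of type two, and the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\calR$ is an almost Gorenstein graded ring.
\item $A/J$ is a regular local ring.
\end{enumerate}
\end{thm}

\begin{proof}
By the theorem of Buchsbaum and Eisenbud \cite{BE}, $n=\mu_A(J)$ is odd, and there is an exact sequence
$$
0\to A\overset{p}{\longrightarrow}A^n\overset{X}{\longrightarrow}A^n\overset{{}^tp}{\longrightarrow}J\to0
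$$
with $X$ alternating and with entries in $\m$. Let $S=A[Y_1,\dots,Y_n]$ with $\deg Y_i=1$, and let $\fkN=\m S+S_+$. Since $J$ is of linear type, $\calR=S/(f)$ with $f=XY$. This ideal has height $n-1$, because $\dim\calR=\dim A+1$. Proposition \ref{sufficient} applied to $S_\fkN$ gives the first assertion, and shows that the $f_i$ generate the ideal minimally.

$(1)\Rightarrow(2)$ Let $\deg e_i=1$. Then $\rmH_1(f)$ vanishes in degrees less than one, and its component of degree one is $\{a\in A^n\mid{}^taX=0\}=Ap$. Hence $\varphi(1)$ is represented by $bp$ for some $b\in A$. By Proposition \ref{heart}, the entries of $bp$ are independent modulo $\fkN^2$, and hence modulo $\m^2$. Thus $b$ is a unit, and $J$ is generated by a part of a regular system of parameters of $A$.

$(2)\Rightarrow(1)$ In this case $J$ is generated by three elements of a regular system of parameters, and the assertion is \cite[Theorem 2.8]{GMTY}.
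\end{proof}

We end with an example, which shows that Corollary \ref{parity} is the only restriction on the codimension.

\begin{ex}
Let $n\ge3$ be odd and $S=k[y_1,\dots,y_n]$, with indices taken modulo $n$. Let $I$ be generated by
$$
f_i=y_{i+1}^2-y_{i-1}y_i\qquad(1\le i\le n).
$$
Then $f=Xy$, where $x_{i,i+1}=y_{i+1}=-x_{i+1,i}$ and the other entries of $X$ are zero. Modulo $I+(y_1)$ the variables $y_2,y_3,\dots,y_n$ are successively seen to be nilpotent, and $I$ vanishes on the line $y_1=\dots=y_n$. Hence $\height I=n-1$.

By Proposition \ref{sufficient} and Theorem \ref{standard}, $S/I$ is an almost complete intersection and an almost Gorenstein graded ring, of dimension one and multiplicity $(2^n+1)/3$. Adjoining variables and localizing at the origin, we get almost Gorenstein almost complete intersections of every even codimension $c\ge2$ and every dimension $d\ge1$.
\end{ex}

\end{document}
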